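# A short proof of the Alexeev–Pardini structure theorem for abelian covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexeev and Pardini determined when an abelian cover of a smooth variety, with at worst double crossings in codimension one, is given by building data. We give a short self-contained proof of their theorem, including Pardini's normal case. Along each prime divisor we attach to the cover one rational-valued function on the character group, and we read every condition in the theorem from it. No classification of inertia groups and no multiplication tables are needed.

## 1. Introduction

### The theorem

We follow the conventions of [AP]. Let $G$ be an abelian group of order $n$, let $k$ be an algebraically closed field whose characteristic does not divide $n$, and put $M=\operatorname{Hom}(G,k^\times)$. Varieties are reduced and equidimensional, but may be reducible.

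A variety is *d.c.* (has double crossings) at a closed point if it is smooth there or analytically isomorphic to the hypersurface $\xi\eta=0$. It is *g.d.c.* if it is d.c. outside a closed subset of codimension at least 2.

A *$G$-cover* $\pi\colon X\to Y$ is the quotient map for a $G$-action that is faithful over each component of $Y$. The *inertia group* $H_F$ of a prime divisor $F\subset Y$ is the subgroup fixing $\pi^{-1}(F)$ pointwise.

If $Y$ is smooth and $X$ is $S_2$, the eigensheaves in $\pi_*\mathcal O_X=\bigoplus_{\chi\in M}\mathcal F_\chi$ are invertible (see §2). Write $\mu_{\chi,\chi'}\colon\mathcal F_\chi\otimes\mathcal F_{\chi'}\to\mathcal F_{\chi\chi'}$ for the multiplication maps.

*Branch data* are finitely many prime divisors $D_i\subset Y$, not necessarily distinct, each labelled by a cyclic subgroup $H_i\subset G$ of order $m_i\ge2$ and a generator $\psi_i$ of its character group. Write $\chi|_{H_i}=\psi_i^{a^i_\chi}$ with $0\le a^i_\chi<m_i$. The cover is *standard*, with these branch data, if

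$$
\operatorname{div}(\mu_{\chi,\chi'})=\sum_i\Big\lfloor \frac{a^i_\chi+a^i_{\chi'}}{m_i}\Big\rfloor D_i\qquad\text{for all }\chi,\chi'\in M. \tag{S}
$$

This is the form of the definition used in the proof in [AP]. The appendix checks that it agrees with the construction from building data. The *Hurwitz divisor* of a standard cover is $D=\sum_i(1-1/m_i)D_i$.

**Theorem** ([AP, Theorem 1.9]). *Let $\pi\colon X\to Y$ be a $G$-cover with $Y$ smooth and $X$ an $S_2$ variety.*

1. *$X$ is normal if and only if $\pi$ is standard and every component of $D$ has multiplicity $<1$.*
2. *Assume that $\pi$ is standard. Then $X$ is g.d.c. if and only if every component of $D$ has multiplicity $\le1$.*
3. *Assume that $X$ is g.d.c. Then $\pi$ is standard if and only if, for every prime divisor $F\subset Y$ above which $X$ is singular, $H_F\cong(\mathbb Z/2)^s$ for some $s$.*

### Previous proofs

Part (1) is due to Pardini [P, Theorem 2.1 and Corollary 3.1]. Other treatments of the normal case are in [BC, §1] and [Ah, §2].

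Alexeev and Pardini quote (1). For (2) and (3), they pass to $X/H_F$ and to the normalization of $X$, and distinguish three cases according to the structure of $H_F$. In each case they find generators and relations for the algebra and tabulate the vanishing orders of all the $\mu_{\chi,\chi'}$. They then decide which tables have the form (S), leaving the negative cases to the reader.

Tonini [T, §4] generalizes the theorem to locally factorial base schemes. His treatment is part of an analysis of the stack of all abelian covers, and describes the g.d.c. covers by an explicit list of extremal rays of a cone. These are the only two approaches to the non-normal case that I know.

### What is new

The contribution is the proof. For each $F$ we define a *weight function* $w\colon M\to\mathbb Q_{\ge0}$, whose zero set and set of integer values give subgroups $M_0=w^{-1}(0)$ and $M_1=w^{-1}(\mathbb Z)$. Two lemmas establish the following dictionary along $F$.

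| The cover | The weight function |
|---|---|
| standard | $w$ is a sum of fractional parts of homomorphisms $M\to\mathbb Q/\mathbb Z$ |
| multiplicity in $D$ | twice the average of $w$ |
| inertia group | the dual of $M/M_0$ |
| normal | $w<1$ |
| g.d.c. | $w\le1$ and $[M_1:M_0]\le2$ |

One local computation, valid for all $G$, replaces the three cases of [AP] and also proves (1). One averaging identity replaces the tables and the check that the remaining cases are not standard. The same identity extends (2) to non-standard covers (§5).

Several ingredients are classical. The class of $w$ modulo $\mathbb Z$ is the usual invariant of Kummer theory, and fractional parts describe normal cyclic covers in [EV, §3]. The function $w$ carries the same information as a "ray" in [T]. Lemma 2 is modelled on the fact that seminormal curve singularities are unions of coordinate axes.

The proof uses no result from these papers. It relies only on textbook commutative algebra, chiefly Hensel's lemma, Serre's normality criterion, and the invertibility of rank one torsion-free $S_2$ sheaves on a smooth variety.

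## 2. Weights

We may assume that $Y$ is connected. The algebra of the generic fibre of $\pi$ is reduced, and its ring of invariants is the field $k(Y)$. A nonzero eigenvector $z$ in it satisfies $z^n\in k(Y)^\times$, so it is invertible. Hence the eigenspaces have dimension at most 1, and the characters that occur form a subgroup of $M$. By faithfulness this subgroup is $M$. Each $\mathcal F_\chi$ is therefore a rank one summand of the torsion-free $S_2$ sheaf $\pi_*\mathcal O_X$, so it is invertible. In particular $\pi$ is flat.

Let $F\subset Y$ be a prime divisor. Choose generators $z_\chi$ of $\mathcal F_\chi$ near the generic point of $F$, with $z_1=1$. Then $z_\chi^n$ is a nonzero local section of $\mathcal O_Y$, and we define

$$
w(\chi)=w_F(\chi)=\tfrac1n\operatorname{ord}_F(z_\chi^n)\ \ge 0 .
$$

Equivalently, $n\sum_F w_F(\chi)F$ is the zero divisor of $\mathcal F_\chi^{\otimes n}\to\mathcal O_Y$. So $w_F$ is independent of the choices, and it is zero for all but finitely many $F$.

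Writing $z_\chi z_{\chi'}=c\,z_{\chi\chi'}$ and taking $n$-th powers gives

$$
\operatorname{ord}_F(\mu_{\chi,\chi'})=w(\chi)+w(\chi')-w(\chi\chi'). \tag{2.1}
$$

The left side is a nonnegative integer. Therefore $\lambda=(w\bmod\mathbb Z)$ is a homomorphism $M\to\mathbb Q/\mathbb Z$, and

$$
M_0=\{\chi: w(\chi)=0\}\ \subset\ M_1=\{\chi: w(\chi)\in\mathbb Z\}
$$

are subgroups of $M$. Put

$$
b=b_F=[M_1:M_0],\qquad d_F=\frac2n\sum_{\chi\in M}w(\chi).
$$

Fix an open set $U\subset Y$ meeting $F$, so small that $F^\circ=F\cap U$ is smooth and has an equation $t$, each $z_\chi$ generates $\mathcal F_\chi$ on $U$, and

$$
z_\chi^n=(\text{unit})\cdot t^{\,nw(\chi)}\quad\text{on }U. \tag{2.2}
$$

For a homomorphism $\alpha\colon M\to\mathbb Q/\mathbb Z$, let $\langle\alpha\rangle\colon M\to[0,1)$ be its fractional part. A label $(H_i,\psi_i)$ defines a homomorphism $\alpha_i$ of order $m_i$ by $\langle\alpha_i\rangle(\chi)=a^i_\chi/m_i$. Every homomorphism $\alpha$ of order $m\ge2$ comes from exactly one label $(H,\psi)$: the group $H$ is the annihilator of $\ker\alpha$, and $\psi$ is the class in $M/\ker\alpha$ that $\alpha$ sends to $1/m$. We may thus write branch data as pairs $(D_i,\alpha_i)$.

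**Lemma 1.**

(a) *The cover is standard with branch data $(D_i,\alpha_i)$ if and only if $w_F=\sum_{i:\,D_i=F}\langle\alpha_i\rangle$ for every $F$. So it is standard if and only if each $w_F$ is a sum of functions of the form $\langle\alpha\rangle$.*

(b) *In that case the multiplicity of $F$ in $D$ is $d_F$.*

(c) *For any cover, $H_F$ is the annihilator of $M_0$, so its character group is $M/M_0$.*

*Proof.* (a) We have

$$
\Big\lfloor \frac{a^i_\chi+a^i_{\chi'}}{m_i}\Big\rfloor=\langle\alpha_i\rangle(\chi)+\langle\alpha_i\rangle(\chi')-\langle\alpha_i\rangle(\chi\chi').
$$

By (2.1), condition (S) holds along $F$ exactly when $w_F-\sum_{D_i=F}\langle\alpha_i\rangle$ is a homomorphism $M\to\mathbb Q$. Since $M$ is finite, the only such homomorphism is zero.

(b) The function $\langle\alpha_i\rangle$ takes the values $0,1/m_i,\dots,(m_i-1)/m_i$ equally often. Twice its average is therefore $1-1/m_i$.

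(c) A closed point $x$ over $F^\circ$ is determined by $\pi(x)$ and the values $z_\chi(x)$, and $g\in G$ multiplies $z_\chi$ by $\chi(g)$. By (2.2), $z_\chi(x)\ne0$ exactly when $\chi\in M_0$. So $g$ fixes $x$ exactly when it annihilates $M_0$. These points $x$ are dense in $\pi^{-1}(F)$, because $\pi$ is flat. ∎

## 3. The local model

Let $\Gamma_b\subset\mathbb A^b$ be the union of the coordinate axes. Its coordinate ring is

$$
\{(f_1,\dots,f_b)\in k[s]^b: f_1(0)=\dots=f_b(0)\}.
$$

Put $r=\dim Y-1$.

**Lemma 2.** *Let $x\in X$ be a closed point over $F^\circ$.*

(a) *If $w\le1$, then $X$ at $x$ is analytically isomorphic to $\Gamma_b\times\mathbb A^r$ at the origin.*

(b) *If $w(\chi)>1$ for some $\chi$, then $X$ is not d.c. at $x$.*

*Proof.* Let $y=\pi(x)$ and write $R=\widehat{\mathcal O}_{Y,y}=k[[t,u]]$, where $u=(u_1,\dots,u_r)$. Since $\pi$ is finite,

$$
A:=\bigoplus_\chi Rz_\chi=\prod_{x'\in\pi^{-1}(y)}\widehat{\mathcal O}_{X,x'} .
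$$

The factors are isomorphic, because $G$ permutes them transitively.

By Hensel's lemma, units of $R$ have $n$-th roots. So we may rescale the $z_\chi$ in $A$ to get $z_\chi^n=t^{nw(\chi)}$. If $z_\chi z_{\chi'}=c\,z_{\chi\chi'}$, then $c^n=t^{n\varepsilon}$, where $\varepsilon$ is the integer (2.1). As $R$ is a domain, $c\in k^\times t^\varepsilon$.

It follows that the *monomials* $\gamma\, t^jz_\chi$, with $\gamma\in k^\times$ and $j\in\mathbb Z$, form a subgroup of $A[1/t]^\times$. The *weight* $j+w(\chi)$ is a homomorphism from this group to $\frac1n\mathbb Z$. A monomial lies in $A$ exactly when $j\ge0$. The monomials in $A$ span the ring $C=\bigoplus_\chi k[t]z_\chi$, which is graded by weight, and $A=C\otimes_{k[t]}R$.

(a) Let $E$ be the $k$-algebra spanned by the monomials of weight 0, and let $E_0=E\cap C$. The elements $e_\chi=t^{-w(\chi)}z_\chi$ with $\chi\in M_1$ form a basis of $E$, and those with $\chi\in M_0$ form a basis of $E_0$. Choosing coset representatives shows that $E$ is free of rank $b$ over $E_0$. Since $e_\chi^n=1$ and $n\ne0$ in $k$, both algebras are products of copies of $k$. Hence $E_0\subset E$ is a product of copies of the diagonal inclusion $k\subset k^b$.

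Let $s$ be a monomial of least positive weight. Every monomial is a power of $s$ times a monomial of weight 0. Because $w\le1$, the inequality $j+w(\chi)>0$ forces $j\ge0$, so $C$ contains every monomial of positive weight. Thus

$$
C=E_0\oplus Es\oplus Es^2\oplus\cdots .
$$

This says that $\operatorname{Spec}C$ is a disjoint union of copies of $\Gamma_b$. The function $t$ is a unit of $E$ times a positive power of $s$, so it vanishes exactly at their origins. Therefore each local factor of $A=C\otimes_{k[t]}k[[t,u]]$ is the completed local ring of $\Gamma_b\times\mathbb A^r$ at the origin.

(b) The monomial $f=z_\chi/t$ is not in $A$. It has positive weight, and every monomial of weight at least $\max w$ lies in $A$. So $f^N\in A$ for all large $N$.

Suppose that $X$ is d.c. at $x$. Then each factor $B$ of $A$ is either a power series ring or

$$
k[[\xi,\eta,u]]/(\xi\eta)=\{(p,q)\in k[[\xi,u]]\times k[[\eta,u]]:p(0,u)=q(0,u)\}.
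$$

In both cases, an element of the total ring of fractions of $B$ whose large powers all lie in $B$ itself lies in $B$. For a power series ring this follows from normality. In the second case, normality of the two branches shows that the element is a pair $(p,q)$ of power series. The equality $p(0,u)^N=q(0,u)^N$ for two consecutive values of $N$ then gives $p(0,u)=q(0,u)$. Hence $f\in A$, a contradiction. ∎

At the origin, $\Gamma_b\times\mathbb A^r$ is smooth for $b=1$ and is $\xi\eta=0$ for $b=2$. For $b\ge3$ it is not d.c., since its embedding dimension $r+b$ is too large for a hypersurface.

Outside a closed subset of codimension at least 2 in $Y$, the image of $\operatorname{Sing}X$ is covered by finitely many of the sets $F^\circ$. On the other hand, no such closed subset contains any $F^\circ$. So Lemma 2 and Serre's criterion give

$$
X\text{ is g.d.c.}\iff w_F\le1\text{ and }b_F\le2\text{ for all }F, \tag{3.1}
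$$

$$
X\text{ is normal}\iff w_F\le1\text{ and }b_F=1\text{ for all }F\iff w_F<1\text{ for all }F. \tag{3.2}
$$

Moreover, a g.d.c. cover is singular above $F$ exactly when $b_F=2$.

## 4. Proof of the theorem

We compute $d_F$ in two ways.

First suppose that $w_F\le1$. The integer $w(\chi)+w(\chi^{-1})$ equals $0$ on $M_0$ and $2$ on $M_1\setminus M_0$. It equals $1$ outside $M_1$, where both summands lie in $(0,1)$. Summing over $M$ gives $nd_F=n+|M_1|-2|M_0|$. That is,

$$
d_F=1+\frac{b_F-2}{[M:M_0]}\qquad\text{if }w_F\le1. \tag{4.1}
$$

Next suppose that $\pi$ is standard. By Lemma 1(b), $d_F=\sum_{D_i=F}(1-1/m_i)$, and each term lies in $[\frac12,1)$. Hence

$$
\begin{aligned}
d_F<1&\iff F\text{ carries at most one label},\\
d_F=1&\iff F\text{ carries exactly two labels, both of order }2 .
\end{aligned}\tag{4.2}
$$

By Lemma 1(a), $w_F<1$ in the first case and $w_F\le1$ in the second.

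**Proof of (1).** If $X$ is normal, then $w_F<1$ for all $F$ by (3.2), so $w_F=\langle\lambda\rangle$. Thus $\pi$ is standard with at most one label on each $F$, and $d_F<1$. Conversely, if $\pi$ is standard and all $d_F<1$, then all $w_F<1$, and $X$ is normal by (3.2).

**Proof of (2).** Each of the two conditions implies that $w_F\le1$ for all $F$: the first by (3.1), the second by (4.2). Given this, (4.1) shows that $d_F\le1$ if and only if $b_F\le2$. Now apply (3.1).

**Proof of (3).** Let $X$ be g.d.c., so that $w_F\le1$ and $b_F\le2$ for all $F$.

Suppose that $\pi$ is standard and $X$ is singular above $F$. Then $b_F=2$, so $d_F=1$ by (4.1). By (4.2), $w_F=\langle\alpha_1\rangle+\langle\alpha_2\rangle$ with $\alpha_1,\alpha_2$ of order 2. Hence $w_F(\chi^2)=0$ for all $\chi$. So $M/M_0$ and its dual $H_F$ are elementary abelian 2-groups.

Conversely, assume the condition on the inertia groups. By Lemma 1(a), it suffices to write each $w=w_F$ as a sum of fractional parts. If $b_F=1$, then $w=\langle\lambda\rangle$.

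If $b_F=2$, then $M/M_0$ is an $\mathbb F_2$-vector space by Lemma 1(c), and $M_1/M_0$ is a line in it. Since $\lambda$ factors through $M/M_0$, the function $w$ takes values in $\{0,\frac12,1\}$. Choose a linear form $\alpha\colon M/M_0\to\frac12\mathbb Z/\mathbb Z$ that is nonzero on the line $M_1/M_0$. Then

$$
w=\langle\alpha\rangle+\langle\lambda-\alpha\rangle .
$$

Indeed, where $w=0$ both terms are $0$, and where $w=1$ both are $\frac12$. Where $w=\frac12$, one term is $\frac12$ and the other is $0$. ∎

## 5. Non-standard covers

The $\mathbb Q$-divisor $\sum_Fd_FF$ is defined for every cover, and it equals $D$ for standard ones. The trace form pairs $\mathcal F_\chi$ only with $\mathcal F_{\chi^{-1}}$, by $n\mu_{\chi,\chi^{-1}}$. So by (2.1), $n\sum_Fd_FF$ is the discriminant divisor $\Delta$ of $\pi$ (compare [Ah, §2]).

**Corollary.** *Let $\pi\colon X\to Y$ be any $G$-cover with $Y$ smooth and $X$ an $S_2$ variety. Then $X$ is normal if and only if all multiplicities of $\Delta$ are $<n$. It is g.d.c. if and only if they are all $\le n$.*

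*Proof.* By (3.1), (3.2) and (4.1), it suffices to show that $d_F>1$ whenever $w(\chi_0)>1$ for some $\chi_0$.

Define $w'$ to be $0$ on $M_0$, and elsewhere to be the number in $(0,1]$ congruent to $w$ modulo $\mathbb Z$. Then $w\ge w'$, and the count that gave (4.1) applies to $w'$. By (2.1), $w$ is subadditive, hence constant on cosets of $M_0$. So $w-w'\ge1$ on $\chi_0M_0$, and

$$
d_F\ \ge\ 1+\frac{b_F-2}{[M:M_0]}+\frac{2}{[M:M_0]}\ >\ 1.\qquad∎
$$

**Example.** Let $\mathbb Z/4$ act on the curve $\xi\eta=0$ by $(\xi,\eta)\mapsto(\eta,-\xi)$. The quotient is the line with coordinate $t=\xi^2+\eta^2$. The eigensheaves are generated by

$$
1,\quad \xi+\sqrt{-1}\,\eta,\quad \xi^2-\eta^2,\quad \xi-\sqrt{-1}\,\eta,
$$

with weights $0,\frac12,1,\frac12$ at $t=0$. Here $b_F=2$, $d_F=1$ and $H_F=\mathbb Z/4$, so the cover is g.d.c. but not standard.

## Appendix. Condition (S) and building data

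In [AP, §1.2], standard covers are constructed from branch data and line bundles $L_\chi$ such that $L_\chi+L_{\chi'}-L_{\chi\chi'}$ is linearly equivalent to the right side of (S). These are the *fundamental relations*. One writes $M$ as a direct product of cyclic groups with generators $\chi_j$ of orders $n_j$, and chooses isomorphisms

$$
\varphi_j\colon L_{\chi_j}^{\otimes n_j}\xrightarrow{\ \sim\ }\mathcal O_Y\Big(\sum_i n_j\langle\alpha_i\rangle(\chi_j)\,D_i\Big).
$$

By construction, the resulting algebra $\bigoplus L_\chi^{-1}$ satisfies (S), and its $n_j$-th power map on $L_{\chi_j}^{-1}$ is given by $\varphi_j$.

Conversely, let $\pi$ satisfy (S). Then the bundles $L_\chi=\mathcal F_\chi^{-1}$ satisfy the fundamental relations. By Lemma 1(a), the power maps $\mathcal F_{\chi_j}^{\otimes n_j}\to\mathcal O_Y$ define isomorphisms $\varphi_j$ as above. It remains to see that a cover satisfying (S) is determined by its branch data and the pairs $(L_{\chi_j},\varphi_j)$.

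These pairs determine its generic algebra, which is generated over $k(Y)$ by local generators $z_j$ of the $L_{\chi_j}^{-1}$, subject only to the equations for the $z_j^{n_j}$. Let $\sigma_i$ be a local equation of $D_i$. For $\chi=\prod_j\chi_j^{c_j}$, consider the rational section

$$
\prod_j z_j^{c_j}\cdot\prod_i\sigma_i^{-\lfloor\sum_jc_j\langle\alpha_i\rangle(\chi_j)\rfloor}
$$

of $\mathcal F_\chi$. Along every $F$, its $n$-th power has order $n\sum_{D_i=F}\langle\alpha_i\rangle(\chi)=nw_F(\chi)$. So this section has no zeros or poles, and it generates $\mathcal F_\chi$ locally. This determines $\pi_*\mathcal O_X$ inside the generic algebra. Hence $\pi$ is the cover constructed from these data.
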